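\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{lmodern}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\PH}{PH}
\DeclareMathOperator{\Int}{Int}
\newcommand{\V}{\mathbb{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cor}{\mathbf{k}}
\newcommand{\RR}{\mathrm{R}}
\newcommand{\Hn}{\mathrm{H}}
\newcommand{\Dp}{\mathsf{D}^{+}}
\newcommand{\Db}{\mathsf{D}^{\mathrm{b}}}
\newcommand{\rsect}{\mathrm{R}\Gamma}
\newcommand{\roim}[1]{\RR{#1}_*}
\newcommand{\reim}[1]{\RR{#1}_!}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\norm}[1]{\left\| #1 \right\|}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
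\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Projected barcodes via contractions]{Projected barcodes and distances via straight-line contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the main results of Berkouk and Petit on projected barcodes of multi-parameter persistence modules. These say that the convolution and interleaving distances agree on $\gamma$-sheaves, that pushing a sublevel sets sheaf forward along a monotone linear form amounts to composing the filtration with this form, and that the fibered barcode is a projected barcode. All three follow from one elementary lemma, applied to three straight-line homotopies. We obtain the second without compactness and up to the boundary of the polar cone, and the third for an arbitrary cone. We also prove directly that projected distances bound the convolution distance from below, and that linear projections detect the zero sheaf.
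\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A tame persistence module with one parameter is classified by its barcode. With several parameters there is no complete discrete invariant \cite{CZ09}, and computing the interleaving distance is NP-hard \cite{BBK20}. It is therefore common to replace a multi-parameter module by a family of one-parameter modules. The best known such family consists of the restrictions to lines of positive slope, and gives the \emph{fibered barcode} \cite{Cer13,LW15}.

Sheaf theory offers a second reduction. Following \cite{KS18,BP21}, one regards a persistence module as a $\gamma$-sheaf on a vector space $\V$ ordered by a cone $\gamma$. It can then be pushed forward along maps $\V\to\R$. Berkouk and Petit \cite{BP} call the outcome a \emph{projected barcode}, and derive \emph{projected distances} from it. Their article does not single out one main theorem. Its conclusions rest on the three comparisons below, which we take together as its main result. Numbers refer to the arXiv version of \cite{BP}.

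\begin{enumerate}[(A)]
\item Two $\gamma$-sheaves are $rv$-interleaved if and only if they are $r$-isomorphic for the norm attached to $v$. Thus the interleaving and convolution distances coincide \cite[Thm.~3.7]{BP}.
\item For a suitable linear form $u$, the sublevel sets sheaf of a map $f$ satisfies
\[
\roim{u}\PH(f)\simeq \PH(u\circ f)
\]
\cite[Lem.~4.19]{BP}. This is what makes projected barcodes computable by one-parameter software.
\item The restriction of a $\gamma$-sheaf to a line of positive slope is its direct image by the push map onto that line. Thus the fibered barcode is a projected barcode \cite[Prop.~5.13, Cor.~5.14]{BP}.
\end{enumerate}

In \cite{BP} these have three unrelated proofs. Statement (A) uses a micro-support estimate and the microlocal associativity theorem of Petit and Schapira \cite{PS20} for non-proper composition of kernels. Statement (B) uses properness lemmas and the K\"unneth formula, and a limiting argument is needed to draw consequences on the boundary of the polar cone. Statement (C) is first proved for the cone topologies. It is then transferred to the usual topologies by a base change lemma, which depends on a covering by boxes adapted to the orthant.

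We observe that each of the three statements identifies a direct image with a restriction to a section, and that in each case the source of the map contracts onto the section along line segments.

\medskip
\begin{center}
\begin{tabular}{c|c|c}
 & Map & Section\\
\hline
(A) & $\V\times B_r\to\V$ & the least point of the ball $B_r$\\
\hline
(B) & $S\times\gamma^a\to S\times u(\gamma^a)$ & a ray of the cone $\gamma^a$\\
\hline
(C) & the push map $\V\to\R$ & the line
\end{tabular}
\end{center}
\medskip

\noindent Such an identification holds whenever the sheaf has no compactly supported cohomology along the half-open segments (Lemma~\ref{lem:contraction}). In (B) the sheaf is constant along them. In (A) and (C) they are increasing, and a $\gamma$-sheaf has no compactly supported cohomology along an increasing half-open path (Lemma~\ref{lem:path}). Both lemmas take a few lines. Apart from basic sheaf theory, we only use that $\gamma$-sheaves are the inverse images of sheaves for the $\gamma$-topology, which is also the starting point of \cite{BP}.

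The ingredients have precedents. Lemma~\ref{lem:contraction} adapts the classical proof of homotopy invariance \cite[\S2.7]{KS90}, and is an analogue of the contraction lemma for conic sheaves \cite[Prop.~3.7.5]{KS90}. The cohomology of $\gamma$-sheaves on convex sets is computed in \cite[Prop.~3.5.3]{KS90}, and (A) was first proved in \cite{BP21} under a properness assumption. Fernandes, Oudot and Petit \cite{FOP24} compute projected barcodes from resolutions by constant sheaves on cones, and Lemma~\ref{lem:path} uses a similar d\'evissage. The push map appears in \cite{LW15}, and G\"ulen and McCleary \cite[\S7.3]{GM22} relate its Galois connection with the line to the fibered barcode. A version of (B) for constructible functions is in \cite[\S7.2]{Leb21}. Our contribution is the common proof of (A), (B) and (C).

\subsection*{Structure of the paper}

\subsubsection*{Section 2} We prove the contraction lemma and recall the convolution distance.

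\subsubsection*{Section 3} We prove the vanishing along increasing paths and deduce (A) (Theorem~\ref{thm:A}).

\subsubsection*{Section 4} We prove the nullity test of \cite{BP} without quantized contact transformations. We then prove (B) with no compactness assumption, for every non-zero form in the closed polar cone or its opposite (Theorem~\ref{thm:B}).

\subsubsection*{Section 5} We prove (C) for an arbitrary cone (Theorem~\ref{thm:C}).

\subsubsection*{Section 6} We derive the metric consequences stated in \cite{BP}. These need the stability of direct images under Lipschitz maps, which \cite{BP} quotes from \cite{PS20} and for which we include a proof. Neither this section nor the nullity test is used in the proofs of (A), (B) and (C).

\section{Sheaves}

In this section, we fix our conventions and prove the lemma on which the paper rests. Our notations are those of \cite{KS90}. Throughout, $\cor$ is a field and $\V$ is a real vector space of finite dimension $n\geq1$. Topological spaces are Hausdorff and locally compact, except for the space $\V_\gamma$ of Section~\ref{sec:gamma}. We use base change and the projection formula for $\reim{f}$, together with two standard facts about the half-open interval \cite[Ch.~II--III]{KS90}.
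\begin{enumerate}[(F1)]
\item The functors $\Hn^j_c([0,1);\cdot)$ on sheaves commute with direct sums, and vanish for $j\geq2$.
\item A constant complex on $[0,1)$ has no compactly supported cohomology.
\end{enumerate}

\subsection{Contractions}

Let $\pi\colon Z\to Y$ be a continuous map with a continuous section $\sigma\colon Y\to Z$.

\begin{definition}
A \emph{contraction} of $\pi$ onto $\sigma$ is a continuous map $H\colon Z\times[0,1]\to Z$ such that $H(z,0)=z$, $\pi H(z,t)=\pi(z)$, and
\begin{equation}\label{eq:contraction}
H(z,t)\in\sigma(Y)\iff z\in\sigma(Y)\ \text{ or }\ t=1.
\end{equation}
Its \emph{tracks} are the half-open paths $H_z\colon[0,1)\to Z$, $t\mapsto H(z,t)$.
\end{definition}

\begin{example}\label{ex:straight}
Let $Z=S\times C$, with $C\subset\V$ closed and convex. Assume that $z$ and $\sigma\pi(z)$ always have the same component in $S$, and that $\pi$ is constant on the segment joining them. Then
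\[
H(z,t)=(1-t)\,z+t\,\sigma\pi(z)
\]
is a contraction, which we call the \emph{straight-line contraction}. Indeed, $H(z,t)$ lies in $\sigma(Y)$ exactly when it equals $\sigma\pi(z)$, and this gives \eqref{eq:contraction}.
\end{example}

\begin{lemma}\label{lem:contraction}
Let $H$ be a contraction of $\pi$ onto $\sigma$ and let $F\in\Dp(\cor_Z)$. If $\rsect_c([0,1);H_z^{-1}F)\simeq0$ for all $z\in Z$, then the restriction morphism
\[
\roim{\pi}F\longrightarrow\roim{\pi}\sigma_*\sigma^{-1}F\simeq\sigma^{-1}F
\]
is an isomorphism.
\end{lemma}

\begin{proof}
The section $\sigma$ is a closed embedding. Set $U=Z\setminus\sigma(Y)$. By the triangle $F_U\to F\to\sigma_*\sigma^{-1}F\xrightarrow{+1}$, we must show that $\roim{\pi}F_U\simeq0$.

The projection $q\colon Z\times[0,1]\to Z$ is proper, and $H^{-1}(U)=U\times[0,1)$ by \eqref{eq:contraction}. So the stalk of $\roim{q}H^{-1}F_U$ at $z$ is $\rsect_c([0,1);H_z^{-1}F)$ if $z\in U$, and is zero otherwise. Hence $\roim{q}H^{-1}F_U\simeq0$.

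Since $H(z,0)=z$, restriction to $Z\times\{0\}$ is a left inverse of the unit $F_U\to\roim{H}H^{-1}F_U$. As $\pi H=\pi q$, it follows that $\roim{\pi}F_U$ is a retract of
\[
\roim{\pi}\roim{H}H^{-1}F_U\simeq\roim{\pi}\roim{q}H^{-1}F_U\simeq0.\qedhere
\]
\end{proof}

\subsection{Convolution distance}

Let $s\colon\V\times\V\to\V$ be the sum map. For a closed set $C\subset\V$ and $F\in\Dp(\cor_\V)$, we denote the non-proper convolution by $T_CF=\roim{s}(\cor_C\boxtimes F)$. It is the usual convolution $\cor_C\star F$ when $C$ is compact. A change of variables gives
\begin{equation}\label{eq:TC}
T_CF\simeq\roim{\pi}d^{-1}F,
\end{equation}
where $\pi,d\colon\V\times C\to\V$ are the maps $\pi(x,c)=x$ and $d(x,c)=x-c$. An inclusion $C'\subset C$ induces a restriction morphism $T_C\to T_{C'}$, and these morphisms are transitive. Writing $\tau_w(x)=x-w$, we have $T_{\{-w\}}=\tau_{w*}$, and in particular $T_{\{0\}}=\id$.

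\begin{definition}\label{def:interleaved}
Let $T$ be an endofunctor of a category and $\chi\colon T\to\id$ a morphism of functors. Objects $F$ and $G$ are \emph{$(T,\chi)$-interleaved} if there are $\alpha\colon TF\to G$ and $\beta\colon TG\to F$ such that
\[
\beta\circ T\alpha=\chi_F\circ T\chi_F,\qquad \alpha\circ T\beta=\chi_G\circ T\chi_G.
\]
\end{definition}

This notion depends only on the isomorphism class of the pair $(T,\chi)$.

Given a norm on $\V$, let $B_r$ be the closed ball of radius $r\geq0$ centered at $0$. Set $T_r=T_{B_r}$, and let $\chi_r\colon T_r\to\id$ be the restriction to $\{0\}$. The canonical isomorphism $T_rT_r\simeq T_{2r}$ identifies $\chi_r\circ T_r\chi_r$ with $\chi_{2r}$. So being \emph{$r$-isomorphic} in the sense of \cite{KS18} means being $(T_r,\chi_r)$-interleaved. The \emph{convolution distance} $\dist_\V(F,G)\in[0,+\infty]$ is the infimum of the $r$ for which this holds.

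\section{\texorpdfstring{$\gamma$}{gamma}-sheaves}\label{sec:gamma}

In this section, we check the hypothesis of Lemma~\ref{lem:contraction} along increasing paths, and we prove (A).

We fix a closed convex cone $\gamma\subset\V$ which has non-empty interior and contains no line. We write $\gamma^a=-\gamma$ and $\gamma^\circ=\{u\in\V^*\mid u\geq0\text{ on }\gamma\}$. We order $\V$ by
\[
x\leq y\iff x\in y+\gamma.
\]
For $\gamma=(-\infty,0]^n$, this is the product order on $\R^n$. The open sets $U\subset\V$ with $U+\gamma=U$, that is, the open lower sets, form the $\gamma$-topology. We denote the resulting space by $\V_\gamma$ and the identity map by $\phi\colon\V\to\V_\gamma$.

A \emph{$\gamma$-sheaf} is an object of $\Dp(\cor_\V)$ isomorphic to $\phi^{-1}G$ for some $G\in\Dp(\cor_{\V_\gamma})$. By the cut-off lemma of Kashiwara and Schapira, these are exactly the objects whose micro-support lies in $\V\times\gamma^{\circ,a}$ (see \cite[Prop.~5.2.3]{KS90}, \cite[Thm.~1.5]{KS18}, and \cite[Ch.~3]{KS85} for the bounded below setting). The latter condition is the definition in \cite{BP}. Micro-supports will not appear again.

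\subsection{Increasing paths}

\begin{lemma}\label{lem:path}
Let $F$ be a $\gamma$-sheaf and $c\colon[0,1)\to\V$ a continuous non-decreasing path. Then $\rsect_c([0,1);c^{-1}F)\simeq0$.
\end{lemma}

\begin{proof}
For a sheaf $G$ on $\V_\gamma$, set $E^j(G)=\Hn^j_c([0,1);c^{-1}\phi^{-1}G)$. By the hypercohomology spectral sequence, it suffices to show that all the functors $E^j$ vanish. For $j\geq2$ this is (F1).

If $U$ is an open lower set, then $c^{-1}(U)$ is empty or of the form $[0,t)$. So $E^j(\cor_U)=0$ for all $j$ by (F2). Every sheaf $G$ on $\V_\gamma$ fits into an exact sequence
\[
0\to G'\to\bigoplus_i\cor_{U_i}\to G\to0
\]
with the $U_i$ open in $\V_\gamma$. By (F1), we get $E^j(G)\simeq E^{j+1}(G')$, and we conclude by descending induction on $j$.
\end{proof}

\begin{proposition}\label{prop:least}
Let $C\subset\V$ be a closed convex set with a least element $m$. For every $\gamma$-sheaf $F$, the restriction $T_CF\to T_{\{m\}}F$ is an isomorphism.
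\end{proposition}

\begin{proof}
In \eqref{eq:TC}, take the straight-line contraction of $\pi$ onto the section $x\mapsto(x,m)$. The map $d$ sends the track of $(x,c)$ to the path $t\mapsto x-c+t(c-m)$, which is non-decreasing since $m\leq c$. By Lemma~\ref{lem:path}, Lemma~\ref{lem:contraction} applies to $d^{-1}F$.
\end{proof}

\subsection{Comparison of the two distances}

Let $w\in\gamma^a$. The set $\gamma^a-w$ contains $0$ and has least element $-w$. For a $\gamma$-sheaf $F$, the restrictions to these two points define
\begin{equation}\label{eq:chimu}
\chi^\mu_w\colon\ \tau_{w*}F\xleftarrow{\ \sim\ }T_{\gamma^a-w}F\longrightarrow F.
\end{equation}
This is the structure morphism used in \cite{BP21,BP}. Transitivity of restrictions gives $\chi^\mu_w\circ\tau_{w*}\chi^\mu_w=\chi^\mu_{2w}$. So being \emph{$w$-interleaved} in the sense of \cite{BP} means being $(\tau_{w*},\chi^\mu_w)$-interleaved.

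For $v\in\Int(\gamma^a)$, let $\norm{\cdot}_v$ be the norm whose closed balls are
\begin{equation}\label{eq:ball}
B_r=(rv+\gamma)\cap(-rv+\gamma^a)=\{x\in\V\mid -rv\leq x\leq rv\}.
\end{equation}

\begin{theorem}\label{thm:A}
Let $v\in\Int(\gamma^a)$ and $r\geq0$, and equip $\V$ with $\norm{\cdot}_v$. Two $\gamma$-sheaves are $rv$-interleaved if and only if they are $r$-isomorphic. In particular, on $\gamma$-sheaves, $\dist_\V$ is the interleaving distance in the direction $v$.
\end{theorem}

\begin{proof}
Set $w=rv$. We have $\{-w,0\}\subset B_r\subset\gamma^a-w$, and $-w$ is the least element of both convex sets. For a $\gamma$-sheaf $F$, consider the restrictions
\[
T_{\gamma^a-w}F\xrightarrow{\ \rho\ }T_rF\xrightarrow{\ \theta\ }\tau_{w*}F.
\]
By Proposition~\ref{prop:least}, $\theta$ and $\theta\rho$ are isomorphisms, and they are functorial in $F$. By \eqref{eq:chimu}, $\chi^\mu_w=\chi_r\rho\,(\theta\rho)^{-1}=\chi_r\theta^{-1}$. The category of $\gamma$-sheaves is stable under $\tau_{w*}$, hence under $T_r$, and on this category $\theta$ is an isomorphism of pairs $(T_r,\chi_r)\simeq(\tau_{w*},\chi^\mu_w)$.
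\end{proof}

\section{Linear dimensionality reduction}

This section deals with direct images by linear forms, first for arbitrary sheaves and then for sublevel sets sheaves.

\subsection{A nullity test}

The next statement is \cite[Prop.~4.4]{BP}, where it is deduced from microlocal projective duality. We use instead the double fibration argument of Radon inversion \cite{Sch95}, with the open half-spaces familiar from the Fourier--Sato transform.

\begin{proposition}\label{prop:nullity}
Let $F\in\Db(\cor_\V)$. If $\reim{u}F\simeq0$ for all $u\in\V^*$, then $F\simeq0$.
\end{proposition}

\begin{proof}
Fix $x\in\V$ and set $W=\V\setminus\{x\}$. Consider the open set
\[
\Omega=\{(y,u)\in W\times\V^*\mid u(y)>u(x)\},
\]
with its projections $p_1$ to $W$ and $p_2$ to $\V^*$. The stalk of $\RR p_{2!}\,p_1^{-1}F$ at $u$ is $\rsect_c((u(x),+\infty);\reim{u}F)\simeq0$. Hence $\rsect_c(\Omega;p_1^{-1}F)\simeq0$.

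The fibers of $p_1$ are open half-spaces of $\V^*$. The inclusion of such a half-space in $\V^*$ induces an isomorphism on $\rsect_c(\cdot\,;\cor)$, so $\RR p_{1!}\cor_\Omega\simeq\cor_W[-n]$. The projection formula now gives $\rsect_c(W;F)\simeq0$. We also have $\rsect_c(\V;F)\simeq\rsect_c(\R;\reim{u}F)\simeq0$. The triangle $\rsect_c(W;F)\to\rsect_c(\V;F)\to F_x\xrightarrow{+1}$ shows that $F_x\simeq0$.
\end{proof}

\subsection{Sublevel sets persistence}

Let $f\colon S\to\V$ be continuous and let $M\in\Dp(\cor_S)$. Define $\Sigma_f\colon S\times\gamma^a\to\V$ by $\Sigma_f(x,c)=f(x)+c$, and set
\[
\PH_\gamma(f;M)=\RR\Sigma_{f*}(M\boxtimes\cor_{\gamma^a}).
\]
The map $(x,c)\mapsto(x,f(x)+c)$ identifies $S\times\gamma^a$ with the epigraph $\{(x,y)\mid f(x)\leq y\}$. So $\PH_\gamma(f):=\PH_\gamma(f;\cor_S)$ is the sublevel sets sheaf of \cite{KS18,BP}.

If $u\in\gamma^\circ\cup\gamma^{\circ,a}$ is non-zero, then $\lambda=u(\gamma)$ is a closed half-line of $\R$. For $u\in\gamma^{\circ,a}$ it is $(-\infty,0]$, and $\PH_\lambda$ is ordinary sublevel sets persistence.

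\begin{theorem}\label{thm:B}
Let $u\in\gamma^\circ\cup\gamma^{\circ,a}$ be non-zero and let $\lambda=u(\gamma)$. For every continuous map $f\colon S\to\V$ and every $M\in\Dp(\cor_S)$,
\[
\roim{u}\PH_\gamma(f;M)\simeq\PH_\lambda(u\circ f;M).
\]
\end{theorem}

\begin{proof}
Let $\pi=\id\times u\colon S\times\gamma^a\to S\times\lambda^a$, so that $u\circ\Sigma_f=\Sigma_{u\circ f}\circ\pi$. Choose $e\in\gamma^a$ with $u(e)\neq0$. Then $\sigma(x,y)=(x,\frac{y}{u(e)}e)$ is a section of $\pi$. Since $u$ is linear, Example~\ref{ex:straight} applies. Each track lies in a slice $\{x\}\times\gamma^a$, on which $M\boxtimes\cor_{\gamma^a}$ is constant. By (F2) and Lemma~\ref{lem:contraction},
\[
\roim{\pi}(M\boxtimes\cor_{\gamma^a})\simeq M\boxtimes\cor_{\lambda^a}.
\]
It remains to take the direct image by $\Sigma_{u\circ f}$.
\end{proof}

\begin{remark}
Part (ii) of \cite[Lem.~4.19]{BP} is the case where $S$ is compact, $M=\cor_S$ and $u\in\Int(\gamma^\circ)$. Part (i) is the case where $f=\id_\V$ and $M$ has compact support. Indeed, $\PH_\gamma(\id_\V;M)=T_{\gamma^a}M$, and $\PH_\lambda(u;M)\simeq T_{\lambda^a}\roim{u}M$ by proper base change.
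\end{remark}

\section{Projected barcodes}

In this section, we prove (C). Fix $b\in\V$ and $h\in\Int(\gamma^a)$. The corresponding line and its push map are
\[
i(t)=b+th,\qquad p(x)=\inf\{t\in\R\mid x\leq i(t)\}.
\]
By \eqref{eq:ball}, we have $i(-r)\leq x\leq i(r)$ for $r=\norm{x-b}_h$, so $p(x)$ is finite. Since $\gamma$ is closed, the infimum is attained, and
\begin{equation}\label{eq:galois}
p(x)\leq t\iff x\leq i(t).
\end{equation}
Thus $p$ is non-decreasing, $p\circ i=\id$, and $x\leq ip(x)$. Moreover, $x\leq y+\norm{x-y}_h\,h$ gives $p(x)\leq p(y)+\norm{x-y}_h$, so $p$ is continuous.

\begin{theorem}\label{thm:C}
For every $\gamma$-sheaf $F$, the restriction morphism $\roim{p}F\to i^{-1}F$ is an isomorphism.
\end{theorem}

\begin{proof}
The segment from $x$ to $ip(x)$ is non-decreasing. The non-decreasing function $p$ takes the same value at its two ends, so it is constant on this segment. Hence the straight-line contraction of $p$ onto $i$ is defined and has non-decreasing tracks. Apply Lemmas~\ref{lem:path} and~\ref{lem:contraction}.
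\end{proof}

For $\gamma=(-\infty,0]^n$, we have $p(x)=\max_k(x_k-b_k)/h_k$. Theorem~\ref{thm:C} is then \cite[Prop.~5.13]{BP} if $b=0$, and \cite[Cor.~5.14]{BP} in general. The fibered barcode of a constructible $\gamma$-sheaf $F$ is the family of barcodes of the $i^{-1}F$, so it is the projected barcode of $F$ along the push maps.

\section{Integral sheaf metrics}

In this last section, we turn to projected distances. They are defined in \cite{BP} on the \emph{good metric spaces} $X$ of \cite{PS20}, a class which contains the normed spaces $\V$. On such a space one again has pairs $(T_r,\chi_r)$, $r\geq0$, which define $r$-isomorphisms and $\dist_X$ on $\Db(\cor_X)$. We need only the following two features of their construction.
\begin{enumerate}[(i)]
\item For small $r$, the projections $q_1,q_2$ of $\Delta_r=\{(x,y)\mid d_X(x,y)\leq r\}$ to $X$ are proper, $T_r=\RR q_{1*}q_2^{-1}$, and $\chi_r$ is the restriction to the diagonal.
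\item There are isomorphisms $T_rT_{r'}\simeq T_{r+r'}$ identifying $\chi_r\circ T_r\chi_{r'}$ with $\chi_{r+r'}$.
\end{enumerate}

\subsection{Lipschitz maps}

The following lemma is a form of the usual functoriality of interleavings, see \cite{dSMS18}.

\begin{lemma}\label{lem:functor}
Let $(T,\chi)$ and $(T',\chi')$ be pairs as in Definition~\ref{def:interleaved}, and let $\Phi$ be a functor from the first category to the second. Assume that there is a morphism $\theta\colon T'\Phi\to\Phi T$ with $\Phi\chi\circ\theta=\chi'\Phi$. Then $\Phi$ sends $(T,\chi)$-interleaved objects to $(T',\chi')$-interleaved objects.
\end{lemma}

\begin{proof}
For $\alpha\colon TF\to G$, set $\tilde\alpha=\Phi\alpha\circ\theta_F$. For any $\beta\colon TG\to F$, naturality of $\theta$ gives
\[
\tilde\beta\circ T'\tilde\alpha=\Phi(\beta\circ T\alpha)\circ\theta_{TF}\circ T'\theta_F.
\]
The right-hand side depends only on $\beta\circ T\alpha$. As $\tilde\chi_F=\chi'_{\Phi F}$, the relation $\beta\circ T\alpha=\chi_F\circ T\chi_F$ implies $\tilde\beta\circ T'\tilde\alpha=\chi'_{\Phi F}\circ T'\chi'_{\Phi F}$. The other relation is symmetric.
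\end{proof}

The next result is due to Petit and Schapira \cite{PS20}. For $\roim{f}$ they assume that the spaces are manifolds and use their microlocal associativity theorem, and \cite{BP} quotes this case for Euclidean spaces only. Working with functors rather than kernels treats both direct images at once.

\begin{proposition}\label{prop:lip}
Let $f\colon X\to Y$ be an $L$-Lipschitz map between good metric spaces, with $L>0$, and let $\Phi$ be $\roim{f}$ or $\reim{f}$. For $F,G\in\Db(\cor_X)$,
\[
\dist_Y(\Phi F,\Phi G)\leq L\,\dist_X(F,G).
\]
\end{proposition}

\begin{proof}
We mark the data on $Y$ with a prime. By Lemma~\ref{lem:functor}, it suffices to construct $\theta\colon T'_{Lr}\Phi\to\Phi T_r$ with $\Phi\chi_r\circ\theta=\chi'_{Lr}\Phi$. Such morphisms $\theta,\bar\theta$ for radii $r,\bar r$ yield one for $r+\bar r$, namely $\theta T_{\bar r}\circ T'_{Lr}\bar\theta$, by (ii) and naturality. So we may assume that $r$ is small.

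Let $g=f\times f\colon\Delta_r\to\Delta'_{Lr}$, and let $\Psi$ be $\roim{g}$ or $\reim{g}$, according to the choice of $\Phi$. The projections and the diagonal embeddings $\delta,\delta'$ are proper, so
\[
\Phi\,\RR q_{k*}\simeq\RR q'_{k*}\Psi\quad(k=1,2),\qquad\Psi\delta_*\simeq\delta'_*\Phi.
\]
Let $\kappa\colon(q'_2)^{-1}\Phi\to\Psi q_2^{-1}$ be adjoint to $\Phi\to\Phi\,\RR q_{2*}q_2^{-1}\simeq\RR q'_{2*}\Psi q_2^{-1}$, and set $\theta=\RR q'_{1*}\kappa$.

The restriction $\varepsilon\colon q_2^{-1}\to\delta_*$ is adjoint to the identity $\id\to\RR q_{2*}\delta_*=\id$, and $\chi_r=\RR q_{1*}\varepsilon$. The same holds on $Y$. Therefore the two morphisms $\Psi\varepsilon\circ\kappa$ and $\varepsilon'\Phi$ from $(q'_2)^{-1}\Phi$ to $\delta'_*\Phi$ are both adjoint to the identity of $\Phi$, so they are equal. Applying $\RR q'_{1*}$ gives $\Phi\chi_r\circ\theta=\chi'_{Lr}\Phi$.
\end{proof}

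For a family $\fF$ of continuous functions on $X$, the integral sheaf metrics of \cite{BP} are
\begin{align*}
\delta_\fF(F,G)&=\sup_{f\in\fF}\dist_\R(\reim{f}F,\reim{f}G),\\
\mathrm{d}_\fF(F,G)&=\sup_{f\in\fF}\dist_\R(\roim{f}F,\roim{f}G).
\end{align*}
Proposition~\ref{prop:lip} gives \cite[Prop.~6.8]{BP} without its Euclidean hypothesis.

\begin{corollary}
If all the functions in $\fF$ are $1$-Lipschitz, then $\delta_\fF\leq\dist_X$ and $\mathrm{d}_\fF\leq\dist_X$.
\end{corollary}

The same bound holds for sliced distances, that is, when the supremum is replaced by an $L^p$-norm for a probability measure on $\fF$.

\subsection{Metrics for multi-parameter persistence modules}

Equip $\V$ with any norm and $\V^*$ with the dual norm. Let $f\colon S\to\V$ and $g\colon S'\to\V$ be continuous maps on good topological spaces in the sense of \cite{PS20}, so that their sublevel sets sheaves are bounded.

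\begin{corollary}
Let $u\in\gamma^\circ\cup\gamma^{\circ,a}$ be non-zero and let $\lambda=u(\gamma)$. Then
\[
\dist_\R(\PH_\lambda(u\circ f),\PH_\lambda(u\circ g))\leq\norm{u}\,\dist_\V(\PH_\gamma(f),\PH_\gamma(g)).
\]
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:B} with Proposition~\ref{prop:lip} for $\roim{u}$.
\end{proof}

Take $\gamma=(-\infty,0]^n$, the supremum norm, and a coordinate function $u$. We find that adding parameters to two filtrations cannot decrease their distance. This is \cite[Cor.~4.27]{BP}, here without compactness and without passing to a limit.

Finally, the \emph{$\gamma$-linear integral sheaf metric} $\delta_{\gamma^\circ}$ is $\delta_\fF$ for the family $\fF=\{u\in\gamma^\circ\mid\norm{u}\leq1\}$. It reduces to one-parameter persistence as in \cite[\S7.1]{BP}.

\begin{corollary}
Assume that $S$ and $S'$ are compact, and let $\lambda=[0,+\infty)$. Then
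\[
\delta_{\gamma^\circ}(\PH_\gamma(f),\PH_\gamma(g))=\sup_{u\in\Int(\gamma^\circ),\ \norm{u}\leq1}\dist_\R(\PH_\lambda(u\circ f),\PH_\lambda(u\circ g)).
\]
\end{corollary}

\begin{proof}
The map $\Sigma_f$ is proper, so $\reim{u}\PH_\gamma(f)\simeq\reim{(u\circ\Sigma_f)}\cor_{S\times\gamma^a}$.

If $u\in\Int(\gamma^\circ)$, there is $\eta>0$ such that $|u(c)|\geq\eta\norm{c}$ on $\gamma^a$. Then $u\circ\Sigma_f$ is proper, and $\reim{u}\PH_\gamma(f)\simeq\roim{u}\PH_\gamma(f)\simeq\PH_\lambda(u\circ f)$ by Theorem~\ref{thm:B}.

If $u\in\partial\gamma^\circ$, then $u(e)=0$ for some non-zero $e\in\gamma^a$. So $u\circ\Sigma_f$ factors through the map $S\times\gamma^a\to S\times(\V/\R e)$, whose non-empty fibers are closed half-lines. By (F2), $\reim{u}\PH_\gamma(f)\simeq0$.

The same statements hold for $g$, and the formula follows.
\end{proof}

\end{document}
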